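# A dichotomy for Douglas's inverse problem of the calculus of variations in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douglas determined in 1941 which pairs of second-order ODEs come from a Lagrangian. To extend his solution to $n$ equations, Do and Prince divided all systems into four classes according to the Jacobi endomorphism $\Phi$. Only the class with scalar $\Phi$ had been settled. We treat the other three.

When $\Phi$ has distinct eigenvalues we solve the problem at generic points, for every $n$ and for $C^\infty$ systems. We give an existence test with at most $4n$ steps and parametrise all multipliers.

In each of the two remaining classes the problem is universal: it contains the local solvability problem for every system of linear PDEs. Consequently no differential conditions characterise the smooth variational systems in these classes, and variationality near a given point is undecidable for polynomial systems.

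## 1. Introduction

### 1.1 The problem

Consider a system
$$\ddot x=F(t,x,\dot x),\qquad x\in\mathbb R^n, \tag{1}$$
with $F$ smooth on an open set $E\subset\mathbb R^{2n+1}$. It is *variational near* $e\in E$ if, near $e$, it is equivalent to the Euler–Lagrange equations of a smooth Lagrangian $L(t,x,\dot x)$ with nondegenerate Hessian $L_{\dot x\dot x}$. Douglas's problem is to classify systems by the existence and generality of such Lagrangians.

Put
$$\Gamma=\partial_t+\dot x\cdot\partial_x+F\cdot\partial_{\dot x},\qquad N=-\tfrac12\frac{\partial F}{\partial\dot x},\qquad \Phi=-\frac{\partial F}{\partial x}-N^2-\Gamma(N),$$
$$\theta=dx-\dot x\,dt,\qquad \psi=d\dot x-F\,dt+N\theta .$$
A *multiplier* is a symmetric matrix function $g$, possibly degenerate, for which $\Omega_g=\sum g_{ab}\,\psi^a\wedge\theta^b$ is closed. We use two classical facts [D, S, CPT]. First, $g$ is a multiplier if and only if it satisfies the Helmholtz conditions
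$$g\Phi=(g\Phi)^T,\qquad \Gamma(g)=gN+(gN)^T,\qquad \frac{\partial g_{ab}}{\partial\dot x^c}=\frac{\partial g_{ac}}{\partial\dot x^b}. \tag{2}$$
Second, the nondegenerate real multipliers are locally exactly the Hessians of the Lagrangians of (1).

Do and Prince [DP16, §6] proposed to solve the problem in dimension $n$ class by class:

- **A.** $\Phi$ is a multiple of the identity.
- **B.** $\Phi$ has $n$ distinct eigenvalues, real or complex.
- **C.** $\Phi$ is diagonalisable and not scalar, with a repeated eigenvalue.
- **D.** $\Phi$ is not diagonalisable.

Class B is the generic one. In it, let $\phi^a$ be a left eigenvector of $\Phi$ for the eigenvalue $\lambda_a$. The *eigen co-distributions* are
$$C_a=\operatorname{span}(\phi^a\cdot\psi,\ \phi^a\cdot\theta).$$
Let $q$ be the number of them that are not Frobenius integrable.

### 1.2 Previous results

The case $n=1$ goes back to Sonin and Darboux. Douglas [D] solved $n=2$ at generic points of analytic systems. For arbitrary $n$ the following is known.

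- Class A was solved by Anderson and Thompson [AT] and by Sarlet, Crampin and Martínez [SCM].
- In class B, the case $q=0$ was solved by Crampin, Prince, Sarlet and Thompson [CPST]. Do and Prince treated $q=1$ in [DP16] and analysed $q=2$ in [DP21]; see also [Do]. For general $q$ they proved a necessary condition [DP16].
- A generic system is not variational (Kruglikov and Matveev [KM]).

See [PMM] for a recent account. General completion methods (Riquier–Janet, Cartan–Kuranishi) apply to any one analytic system at its generic points. They do not say which outcomes can occur, and they give no existence theorem for smooth systems. Kruglikov and Matveev remark that the number of branches makes a complete answer unreasonable to expect. To my knowledge no impossibility theorem had been proved.

### 1.3 New results

Call (1) *variational to order $d$ at $e$*, where $d\le\infty$, if $F$ has the same $d$-jet at $e$ as some system that is variational near $e$. Such a system satisfies at $e$ every necessary condition for variationality that involves at most $d$ derivatives of $F$.

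We allow complex multipliers. Their real and imaginary parts are real multipliers.

**Theorem 1 (solution of class B).** *Let (1) be a smooth system of class B, with $n$ arbitrary. There is a dense open set $E_0\subset E$, on which $q$ is locally constant, such that the following hold for every $e\in E_0$.*

*(a) The procedure of §2, which has at most $4q$ steps of differentiation and linear elimination, computes the space $\mathcal G_e$ of values at $e$ of all multipliers defined near $e$. The system is variational near $e$ if and only if $\mathcal G_e$ contains a nondegenerate matrix. It has a Lagrangian with positive definite Hessian if and only if $\mathcal G_e$ contains a real positive definite matrix.*

*(b) The general multiplier near $e$ depends on*

- *exactly $n-q$ arbitrary functions of two variables,*
- *$s\le q$ arbitrary functions of one variable, and*
- *at most $4q-2s$ constants.*

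*The same procedure computes these numbers. Each function belongs to a different eigenvalue $\lambda_a$, and its arguments are first integrals whose differentials lie in $C_a$. The function is smooth if $\lambda_a$ is real and holomorphic otherwise.*

*(c) The system is variational near $e$ if and only if it is variational to order $8n+5$ at $e$.*

In particular, if no $C_a$ contains a nonzero exact form near $e$, the multipliers form a vector space of dimension at most $4n$.

**Theorem 2 (universality of classes C and D).** *Let $Pu=f$ be any finite system of linear PDEs, with smooth real coefficients and right-hand side, on an open set $U\subset\mathbb R^k$, $k\ge2$. In each of the classes C and D there is an explicit system (1), with a surjective coordinate projection $\pi:E\to U$, such that for every $e\in E$*
$$\text{(1) is variational near }e\iff Pu=f\text{ has a smooth solution near }\pi(e).$$
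*The dimension $n$ depends only on $k$ and on the order and size of $P$. The components of $F$ are integer polynomials in the coordinates (and $1/t$ in class C), in $f\circ\pi$, and in the coefficients of $P$ and their first derivatives, composed with $\pi$. For analytic data the same equivalence holds between analytic Lagrangians and analytic solutions.*

Below, a "polynomial" system of class C may involve $1/t$. Remark 7 removes this.

**Corollary 3.** *The following hold in each of the classes C and D.*

*(a) There is a smooth system that is variational to infinite order at every point but is not variational on any open set. In class D one can take $n=14$.*

*(b) For each $j\ge2$ there is a polynomial system with $n=O(j^4)$ that is variational to order $2^{2^{j-1}}-3$ at every point but is not variational on any open set.*

*(c) For some fixed $n$, no algorithm decides whether a polynomial system with integer coefficients is variational near a given rational point. This holds for smooth and for analytic Lagrangians.*

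By (a), Theorem 1(c) has no analogue for smooth systems in classes C and D. By (b), any analogue for analytic systems needs an order doubly exponential in a power of $n$, even at generic points.

Theorem 1, like Douglas's solution, excludes a nowhere dense set where ranks change. I do not claim that the bounds $4q-2s$ and $8n+5$ are optimal. Theorem 2 uses large $n$ and indefinite multipliers. It does not rule out solving classes C and D for a small fixed $n$, or solving class C for positive definite multipliers.

## 2. Proof of Theorem 1

All functions, forms and vector fields in this section are complex. The eigenvectors and frames attached to a real eigenvalue are chosen real. Those attached to conjugate eigenvalues are chosen conjugate.

Finitely many times, we shall need each of finitely many functions to vanish either identically or nowhere. Every nonempty open set has a nonempty open subset where this holds. Let $E_0$ be the union of the open sets on which the whole construction can be carried out. It is open and dense.

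Let $\mathcal I$ be the set of indices $a$ with $C_a$ integrable, and let $\mathcal N$ be the set of the other $q$ indices.

### 2.1 Removing the integrable indices

The first condition in (2) forces $g=\sum_a r_a\,\phi^a\otimes\phi^a$. Put $\omega^a=(\phi^a\cdot\psi)\wedge(\phi^a\cdot\theta)$. The multipliers are then the solutions of
$$d\Big(\sum_a r_a\omega^a\Big)=0. \tag{3}$$

The splitting $T^*=\langle dt\rangle\oplus\bigoplus C_a$ is dual to a splitting $T=\langle\Gamma\rangle\oplus\bigoplus D_a$. The annihilator of $C_a$ is
$$K_a=\langle\Gamma\rangle\oplus\bigoplus_{b\ne a}D_b .$$
Choose a frame $X_a,Y_a$ of $D_a$ with $\omega^a(X_a,Y_a)=1$. Evaluating (3) on $(Z,X_a,Y_a)$ gives
$$Zr_a=-\sum_b r_b\,d\omega^b(Z,X_a,Y_a)\qquad(Z\in K_a). \tag{4}$$
The remaining components of (3) contain no derivatives of $r$. They are
$$\sum_b r_b\,d\omega^b(Z_1,Z_2,Z_3)=0, \tag{5}$$
for the triples of frame vectors that contain no pair $X_a,Y_a$.

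Let $a\in\mathcal I$. Then $d\omega^a=\xi_a\wedge\omega^a$ for some 1-form $\xi_a$. So $r_a$ occurs only in its own equation (4), which reads
$$dr_a+r_a\xi_a+\eta_a\equiv0 \pmod{C_a},\qquad \eta_a=\sum_{b\in\mathcal N}r_b\,d\omega^b(\,\cdot\,,X_a,Y_a). \tag{6}$$

Locally $C_a=\langle dy_a,dz_a\rangle$. For real $\lambda_a$ this is Frobenius's theorem. For non-real $\lambda_a$ it is Nirenberg's complex Frobenius theorem [Ni]: a complex Pfaffian system $C$ with $C\cap\bar C=0$ and $dC\equiv0 \pmod C$ is locally spanned by differentials of complex functions.

Write $\omega^a=\kappa_a\,dy_a\wedge dz_a$. Then $\xi_a\equiv d\kappa_a/\kappa_a$, and (6) becomes $d(\kappa_ar_a)\equiv-\kappa_a\eta_a \pmod{C_a}$. Apply the Poincaré lemma with parameters, followed in the non-real case by the Dolbeault lemma on $\mathbb C^2$. It shows that (6) is locally solvable if and only if
$$d\eta_a+\xi_a\wedge\eta_a\equiv0\pmod{C_a}. \tag{7}$$
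The solution $\kappa_ar_a$ is unique up to an arbitrary function of $(y_a,z_a)$, holomorphic if $\lambda_a$ is not real. In particular $r_a(e)$ is arbitrary.

It remains to solve the *reduced system* for $(r_a)_{a\in\mathcal N}$. It consists of (4) for $a\in\mathcal N$, together with (5) and (7). It is linear, homogeneous and of first order.

### 2.2 Diagonal form

In this subsection all indices lie in $\mathcal N$. "Linear" means homogeneous linear with known smooth coefficients.

Since $K_a$ is not integrable, it has sections $Z,Z'$ whose bracket has a nonzero component $W_a$ in $D_a$. Complete $W_a$ to a frame $W_a,U_a$ of $D_a$. Define $\beta_a\in C_a$ by $\beta_a(W_a)=0$ and $\beta_a(U_a)=1$. Then $\beta_a(U_b)=\delta_{ab}$.

A *diagonal system* in unknowns $v^1,\dots,v^m$ consists of equations
$$dv^\mu\equiv\sum_\nu A^\mu_\nu v^\nu\pmod{\alpha_\mu},\qquad \mu=1,\dots,m, \tag{8}$$
and finitely many *constraints* $\sum_\nu b_\nu v^\nu=0$. Here the $A^\mu_\nu$ are 1-forms. Each $\alpha_\mu$ is either zero or one of the $\beta_a$, and no $\beta_a$ is used twice.

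If $\alpha_\mu=\beta_a$, we call $v^\mu$ *free* and write $U_\mu=U_a$. Thus (8) prescribes all first derivatives except $U_\mu v^\mu$ for the free unknowns.

**Lemma 4.** *The reduced system is equivalent to a diagonal system in the $3q$ unknowns $v=(r_a,\,W_ar_a,\,U_ar_a)_{a\in\mathcal N}$. The free unknowns are the $q$ functions $U_ar_a$, with forms $\beta_a$.*

*Proof.* Let $r$ be a solution. By (4), all first derivatives of $r$ are linear in $v$. So (5) and (7) become constraints. We show that all first derivatives of $v$ other than the $U_aU_ar_a$ are linear in $v$.

(i) Let $Z\in K_a$ and $Y\in\{W_a,U_a\}$. Then $ZYr_a=Y(Zr_a)+[Z,Y]r_a$. By (4) this is linear in $r$ and its first derivatives, hence in $v$.

(ii) Take the fields $Z,Z'$ that define $W_a$, and expand $[Z,Z']r_a=Z(Z'r_a)-Z'(Zr_a)$ using (4). Apart from $W_ar_a$, every derivative of $r_a$ that appears is along $K_a$, so (4) removes it. Hence
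$$W_ar_a\ \text{ is linear in the } r_b \text{ and in the } W_br_b,\ U_br_b\text{ with }b\ne a. \tag{9}$$
Apply $Y\in D_a$ to (9). Since $D_a\subset K_b$ for $b\ne a$, part (i) shows that $YW_ar_a$ is linear in $v$.

(iii) By (ii), $W_aU_ar_a=U_aW_ar_a+[W_a,U_a]r_a$ is linear in $v$.

So $v$ satisfies a diagonal system. Conversely, the equations for the $dr_a$ in this system state (4) and identify the other unknowns as $W_ar_a$ and $U_ar_a$. The constraints then give (5) and (7). ∎

### 2.3 Completion

Consider a diagonal system with $m$ unknowns, of which $s$ are free. For free $v^\mu$, change the $A^\mu_\nu$ by multiples of $\alpha_\mu$ so that $A^\mu_\nu(U_\mu)=0$, and put $w^\mu=U_\mu v^\mu$. For the other unknowns put $w^\mu=0$. Then (8) reads
$$dv^\mu=\sum_\nu A^\mu_\nu v^\nu+w^\mu\alpha_\mu. \tag{10}$$
Differentiating gives
$$dw^\mu\wedge\alpha_\mu+T^\mu(v,w)=0, \tag{11}$$
where
$$T^\mu(v,w)=\sum_\nu\Big(dA^\mu_\nu-\sum_\kappa A^\mu_\kappa\wedge A^\kappa_\nu\Big)v^\nu-\sum_\nu w^\nu A^\mu_\nu\wedge\alpha_\nu+w^\mu d\alpha_\mu .$$
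Call the system *complete* if it has no nonzero constraint and, for each $\mu$, $T^\mu\equiv0 \pmod{\alpha_\mu}$ identically in $(v,w)$.

**Lemma 5.** *A diagonal system that is not complete is equivalent to a diagonal system with a smaller value of $m+s$. The old unknowns are linear in the new ones.*

*Proof.* **Case 1: there is a nonzero constraint** $\sum b_\mu v^\mu=0$. Let $v^\mu$ be free with $b_\mu\ne0$. Apply $U_\mu$ to the constraint and use (10). Since $\alpha_\nu(U_\mu)=0$ for $\nu\ne\mu$, the result expresses $b_\mu w^\mu$ linearly in $v$. Substitute this value of $w^\mu$ in (10). Then $v^\mu$ is no longer free.

After this has been done for all such $\mu$, the constraint involves no free unknown. Solve it for one unknown $v^\kappa$ and substitute everywhere. All derivatives of the unknowns in the constraint are prescribed, so the differential equation for $v^\kappa$ turns into constraints. The new system is diagonal and equivalent to the old one. The number $m$ has dropped by one, and $s$ has not increased.

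**Case 2: there is no nonzero constraint.** Then some component of some $T^\mu$ modulo $\alpha_\mu$ is a nonzero linear form $\ell(v,w)$. By (11) it vanishes on solutions. Suppose that exactly $j\ge0$ of the $w^\nu$ occur in $\ell$.

Adjoin these $w^\nu$ as new unknowns. By (10), the corresponding $v^\nu$ are then no longer free. Contracting (11) with $U_\nu$ gives
$$dw^\nu\equiv\iota_{U_\nu}T^\nu(v,w)\pmod{\alpha_\nu}.$$
For $\kappa\ne\nu$ we have $\iota_{U_\nu}(A^\nu_\kappa\wedge\alpha_\kappa)=0$. So the right side involves only $v$ and $w^\nu$.

We obtain an equivalent diagonal system with $m+j$ unknowns, $s$ of them free, and with the constraint $\ell=0$. The $j$ new unknowns are free, and all of them occur in $\ell$. Applying Case 1 to $\ell$ leaves $m+j-1$ unknowns, of which at most $s-j$ are free. ∎

The system of Lemma 4 has $m+s=4q$. So after at most $4q$ applications of Lemma 5 we reach a complete system, possibly with no unknowns, for which
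$$m+s\le4q,\qquad s\le q. \tag{12}$$
This is the procedure referred to in Theorem 1. It expresses each $r_a$, $a\in\mathcal N$, as a linear form $\rho_a(v)$ in the final unknowns.

### 2.4 Integration

For real forms $\alpha_\mu$, the next lemma is a linear version of a theorem of Darboux [Da, Livre III]; see [BJK] for a proof by Picard iteration. We give a proof that also covers non-real forms and yields $C^\infty$ solutions.

**Lemma 6.** *In a complete system, each nonzero $\alpha_\mu$ is locally a multiple of a differential $dz_\mu$. Every point $e$ has arbitrarily small closed neighbourhoods $B$ with the following property. There is a linear bijection $v\mapsto\varphi$, with $\varphi(e)=v(e)$, from the smooth solutions on $B$ onto the smooth tuples $\varphi$ on $B$ such that:*

- *$\varphi^\mu$ is constant if $v^\mu$ is not free;*
- *$\varphi^\mu$ is a function of $z_\mu$ if $v^\mu$ is free, holomorphic if $\alpha_\mu$ is not real.*

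*Proof.* The coefficient of $w^\mu$ in $T^\mu$ shows that $d\alpha_\mu\equiv0\pmod{\alpha_\mu}$. Frobenius's or Nirenberg's theorem gives $z_\mu$. We take it real for real $\alpha_\mu$, and take conjugate functions for conjugate forms.

The $\beta_a$ are independent and are permuted by conjugation. So there are coordinates centred at $e$ that include the real $z_\mu$ and the real and imaginary parts of the others, counting conjugate pairs once. Let $B$ be the corresponding product of closed intervals and discs of radius $\varepsilon$.

*Homotopy operators.* We identify forms modulo $\alpha_\mu$ with forms not containing $dz_\mu$, and write $d_\mu$ for the induced differential. If $\alpha_\mu=0$, then $d_\mu=d$. The tuples $\varphi$ in the statement are those with $d_\mu\varphi^\mu=0$ for all $\mu$.

Let $\pi_\mu:B\to B$ keep $z_\mu$ and set all other coordinates to zero; if $\alpha_\mu=0$, it sets all coordinates to zero. Let $R_\mu$ be the radial homotopy operator of the Poincaré lemma in the coordinates that are set to zero. It satisfies $dR_\mu+R_\mu d=1-\pi_\mu^*$ and preserves the ideal generated by $\alpha_\mu$.

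Let $\gamma$ be a 1-form. If $\alpha_\mu$ is zero or real, then $\pi_\mu^*\gamma\equiv0$, and we put $H_\mu\gamma=R_\mu\gamma$. Otherwise $\pi_\mu^*\gamma\equiv b\,d\bar z_\mu$ for a function $b$ on a disc, and we put $H_\mu\gamma=R_\mu\gamma+\mathcal Cb$. Here $\mathcal Cb$ is the Cauchy transform of $b$ minus its value at $0$, so that $\partial_{\bar z}\,\mathcal Cb=b$. In all cases
$$\gamma\equiv d_\mu H_\mu\gamma+R_\mu d_\mu\gamma\pmod{\alpha_\mu},\qquad (H_\mu\gamma)(e)=0. \tag{13}$$
Define $(\mathcal Kv)^\mu=H_\mu\big(\sum_\nu A^\mu_\nu v^\nu\big)$.

*The operator $1-\mathcal K$ is bijective on $C^\infty(B)^m$ for small $\varepsilon$.* Let $\|\cdot\|_k$ be the largest supremum of a partial derivative of order at most $k$. We have $\|\mathcal Kv\|_0\le C\varepsilon\|v\|_0$.

The radial part has the form $\sum_i\sigma_i\int_0^1\gamma_i(z_\mu,\tau\sigma)\,d\tau$, where $\sigma$ denotes the other coordinates. By Leibniz's rule its $k$-norm is at most $C\varepsilon\|v\|_k+C_k\|v\|_{k-1}$, with $C$ independent of $k$ and $\varepsilon$.

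The Cauchy transform is bounded from $C^{k-1,1/2}$ to $C^{k,1/2}$ on a closed disc [V, Ch. I]. By interpolation, its contribution is at most $\delta\|v\|_k+C_{k,\delta}\|v\|_{k-1}$ for any $\delta>0$. So for each sufficiently small $\varepsilon$,
$$\|\mathcal Kv\|_0\le\tfrac12\|v\|_0,\qquad \|\mathcal Kv\|_k\le\tfrac12\|v\|_k+C'_k\|v\|_{k-1}\quad\text{for all }k\ge1 .$$
The first inequality gives injectivity. By induction on $k$, $\sum_j\|\mathcal K^j\varphi\|_k<\infty$ for every smooth $\varphi$, which gives surjectivity.

*Identification of the solutions.* Let $v$ be any smooth tuple and put $\varphi=(1-\mathcal K)v$. Then $\varphi(e)=v(e)$. Write
$$dv^\mu=\sum_\nu A^\mu_\nu v^\nu+w^\mu\alpha_\mu+\epsilon^\mu,$$
where the functions $w^\mu$ are now chosen so that $\epsilon^\mu$ does not contain $dz_\mu$. Thus $v$ is a solution exactly when $\epsilon=0$. By completeness,
$$d\Big(\sum_\nu A^\mu_\nu v^\nu\Big)=T^\mu(v,w)-w^\mu d\alpha_\mu-\sum_\nu A^\mu_\nu\wedge\epsilon^\nu\equiv-\sum_\nu A^\mu_\nu\wedge\epsilon^\nu \pmod{\alpha_\mu}.$$
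Hence (13) gives
$$d_\mu\varphi^\mu\equiv\epsilon^\mu-R_\mu\Big(\sum_\nu A^\mu_\nu\wedge\epsilon^\nu\Big)\pmod{\alpha_\mu}.$$
The last term has supremum norm at most $C\varepsilon\|\epsilon\|_0$. For small $\varepsilon$, therefore, all $d_\mu\varphi^\mu$ vanish if and only if $\epsilon=0$. ∎

### 2.5 End of the proof

**(b)** By Lemmas 4–6, the solutions of the reduced system on $B$ correspond bijectively to $s$ functions of one variable and $m-s$ constants. By (12), $m-s\le4q-2s$. By §2.1, each solution extends near $e$ to a multiplier, uniquely up to adding
$$\sum_{a\in\mathcal I}f_a(y_a,z_a)\,dy_a\wedge dz_a$$
to $\Omega_g$. The arguments of all these functions have differentials in the respective $C_a$. They are first integrals because $C_a$ annihilates $\Gamma$.

**(a)** By Lemma 6, $v(e)\in\mathbb C^m$ is arbitrary. Therefore
$$\mathcal G_e=\Big\{\sum_{a\in\mathcal N}\rho_a(v)\,\phi^a\otimes\phi^a+\sum_{a\in\mathcal I}r_a\,\phi^a\otimes\phi^a\ :\ v\in\mathbb C^m,\ r_a\in\mathbb C\Big\}, \tag{14}$$
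with $\rho_a$ and $\phi^a$ evaluated at $e$. This space contains a nondegenerate matrix exactly when none of the linear forms $\rho_a$ is zero at $e$.

If a multiplier $g_1+ig_2$ is nondegenerate at $e$, then $\det(g_1(e)+\tau g_2(e))$ is a nonzero polynomial in $\tau$. So some real multiplier is nondegenerate at $e$. If the value at $e$ is real and positive definite, take $g_1$.

**(c)** Necessity is trivial. Suppose that a variational system $\tilde F$, with nondegenerate multiplier $\tilde g$, has the same $d$-jet at $e$ as $F$, where $d=8n+5$. Say that an equation holds *to order $j$* if the $j$-jet of its error vanishes at $e$.

The matrices $\tilde\Phi$ and $\Phi$ agree to order $d-2$. Their eigenvalues are simple, so the eigenvectors can be chosen to agree to that order, and then so do the forms $\tilde\omega^a$ and $\omega^a$. Write $\tilde g=\sum r_a\tilde\phi^a\otimes\tilde\phi^a$. Then $r$ satisfies (3), (4) and (5) to order $d-3$.

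Deriving (7), (9) and part (i) of Lemma 4 takes one further differentiation. Parts (ii) and (iii) take one more. So the diagonal system of Lemma 4 holds to order $d-5$.

Each application of Lemma 5 loses at most two orders: one in deriving (11), and one in differentiating the constraint. Since $d-5-8q\ge0$, every constraint used to eliminate an unknown holds at $e$. Hence $r_a(e)=\rho_a(v(e))$ for $a\in\mathcal N$. By (14), $\tilde g(e)\in\mathcal G_e$, and (a) applies. ∎

## 3. Proof of Theorem 2

All statements in this section are local. Let $p=(p^1,\dots,p^k)$ be the coordinates on $U$. We use two elementary facts, valid on any space whose coordinates include $p$.

**(F1)** If a 1-form $\gamma$ satisfies $\gamma\wedge dp^1=\gamma\wedge dp^2=0$, then $\gamma=0$.

**(F2)** If 1-forms $\gamma^1,\dots,\gamma^k$ satisfy $\gamma^i\wedge dp^j+\gamma^j\wedge dp^i=0$ for all $i\le j$, then $\gamma^j=\lambda\,dp^j$ for a single function $\lambda$.

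For (F2), the case $i=j$ gives $\gamma^j=\lambda_j\,dp^j$, and the case $i<j$ then gives $\lambda_i=\lambda_j$.

### Step 1. From equations to closed forms

Introduce all derivatives of $u$, up to the order of $P$, as unknowns $u_\mu$. The system becomes a list of relations of two kinds.

The first kind is $\epsilon=0$, where $\epsilon=\sum a^\mu u_\mu-f_i$. This holds if and only if $\epsilon\,dp^2$ and $p^1\epsilon\,dp^2$ are both closed, because
$$d(p^1\epsilon\,dp^2)=\epsilon\,dp^1\wedge dp^2+p^1\,d(\epsilon\,dp^2).$$

The second kind is $du_\mu=\sigma$, where $\sigma=\sum_ju_{\mu(j)}\,dp^j$. This holds if and only if $\sigma$ and the two forms $u_\mu\,dp^i+p^i\sigma$, $i=1,2$, are closed. Indeed, when $\sigma$ is closed these two forms have differentials $(du_\mu-\sigma)\wedge dp^i$, and (F1) applies.

So $Pu=f$ is equivalent to the closedness of finitely many 1-forms
$$\vartheta_l+\sum_{\mu,j}u_\mu\,a^\mu_{lj}\,dp^j. \tag{15}$$
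The functions $a^\mu_{lj}$ depend only on $P$. Each $\vartheta_l$ is $0$, $-f_i\,dp^2$ or $-p^1f_i\,dp^2$.

### Step 2. Making the coefficient forms exact

Replace each scalar unknown $u$ in (15) by $k+1$ unknowns $h_0,\dots,h_k$. Their intended values are $h_0=u$ and $h_j=p^ju$. Replace each term $u\,a\,dp^j$ by
$$h_0\,d(ap^j)-h_j\,da .$$
Require in addition that the forms
$$h_i\,dp^j+h_j\,dp^i-h_0\,d(p^ip^j),\qquad 1\le i\le j\le k, \tag{16}$$
be closed. With the intended values, the forms (15) are unchanged and the forms (16) vanish.

Conversely, suppose the forms (16) are closed. This says that the forms $\gamma^j=dh_j-p^j\,dh_0$ satisfy the hypothesis of (F2). So $\gamma^j=u\,dp^j$ for some function $u$. Differentiating gives $(dh_0-du)\wedge dp^j=0$ for all $j$. Hence $dh_0=du$ and $dh_j=d(p^ju)$. The $h$'s thus differ from their intended values by constants, and constants change our forms only by exact forms.

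After renumbering, the solvability of $Pu=f$ is equivalent to that of a problem of the following type, in which the $m_l^\alpha(p)$ are known functions:
$$\text{find }h_1(p),\dots,h_J(p)\text{ such that each form }\ \vartheta_l+\sum_{\alpha=1}^J h_\alpha\,dm^\alpha_l\ \text{ is closed.} \tag{17}$$

### Step 3. Trading the inhomogeneous term for nondegeneracy

Add coordinates $w=(w_1,\dots,w_J)$ and write $\vartheta_l=\sum_j\vartheta_{lj}\,dp^j$. For an unknown map
$$\mathbf H=(G_1,\dots,G_k,H_1,\dots,H_J),$$
consider the forms
$$G_i\,dp^j+G_j\,dp^i\qquad(i\le j), \tag{18}$$
$$\sum_\alpha H_\alpha\,dm_l^\alpha+\sum_jG_j\,d\Big(\sum_\alpha w_\alpha\,\partial_jm^\alpha_l-\vartheta_{lj}\Big). \tag{19}$$
Number them $1,\dots,\Lambda$, beginning with $2G_1\,dp^1$. They can be written as $\mathbf H\cdot dM_l$ for known maps
$$M_l:U\times\mathbb R^J\to\mathbb R^{k+J}.$$
Asking for a local diffeomorphism $\mathbf H$ that makes all such forms closed is Godunov's symmetrisation problem for conservation laws [G], without convexity. We claim the following.

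**(I)** If (17) is solvable, then some local diffeomorphism $\mathbf H(p,w)$ makes every $\mathbf H\cdot dM_l$ closed.

**(II)** Suppose $\mathbf H$ depends on $p$, $w$ and possibly further variables. If every $\mathbf H\cdot dM_l$ is closed and $dG_1\neq0$, then (17) is solvable.

To prove these, suppose first that $G_j=\lambda p^j+c_j$ with constants $\lambda$ and $c_j$. The identity $G_j\,dQ=d(G_jQ)-\lambda Q\,dp^j$ shows that (19) differs by an exact form from
$$\lambda\vartheta_l+\sum_\alpha(H_\alpha-\lambda w_\alpha)\,dm^\alpha_l. \tag{20}$$
For (I), take $G=p$ and $H=w+h(p)$.

For (II), closedness of (18) and (F2) give $dG_j=\lambda\,dp^j$. Differentiating and using (F1) shows that $\lambda$ is constant. It is nonzero because $dG_1\ne0$. Now restrict the closed forms (20) to a slice on which only $p$ varies. There $h=H/\lambda-w$ solves (17).

### Step 4. The system of class D

Let $x,y\in\mathbb R^{k+J}$. Identify $\dot x$ with $(p,w)$, and let $\pi$ be the projection to $p$. Consider
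$$\ddot x=0,\qquad \ddot y=\sum_{l=1}^\Lambda t^l\,M_l(\dot x). \tag{21}$$
Write $M_l'$ for the Jacobian matrix of $M_l$. The only nonzero blocks of $N$ and $\Phi$ map $x$-directions to $y$-directions. They are, respectively,
$$-\tfrac12\sum_l t^lM'_l\qquad\text{and}\qquad \Psi=\tfrac12\sum_l l\,t^{l-1}M_l' .$$
Thus $\Phi^2=0$. Let $E$ be the open set where $\Phi\neq0$. On $E$ the system has class D. Since $M_1'\ne0$, the set $E$ contains all points with $t=0$, so $\pi(E)=U$.

*Solvable implies variational.* Take $\mathbf H$ from (I). The forms $M_l\cdot d\mathbf H$ are closed, so $M_l\cdot d\mathbf H=dV_l$ for some functions $V_l$. Put
$$L=\mathbf H(\dot x)\cdot\dot y-\sum_l\frac{t^{l+1}}{l+1}\,V_l(\dot x).$$
This Lagrangian does not depend on $x$ or $y$. Its momenta are
$$L_{\dot y}=\mathbf H,\qquad L_{\dot x}=(\mathbf H')^T\Big(\dot y-\sum_l\frac{t^{l+1}}{l+1}M_l\Big).$$
They are constant along solutions of (21), so these solutions satisfy the Euler–Lagrange equations. Since $\mathbf H'$ is invertible, the momenta determine first $\dot x$ and then $\dot y$ smoothly. So the Hessian is nondegenerate.

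*Variational implies solvable.* Let $L$ be any Lagrangian for (21), with nondegenerate Hessian $g$. In block form, (2) gives
$$g_{yy}\Psi=0,\qquad g_{xy}\Psi\ \text{is symmetric},\qquad \Gamma(g_{yy})=0,\qquad \Gamma(g_{yx})=-\tfrac12\sum_l t^l\,g_{yy}M_l' .$$
Along an integral curve of $\Gamma$, the matrices $g_{yy}$ and $M_l'$ are constant while $t$ runs through an interval. The first relation therefore gives $g_{yy}M'_l=0$ for each $l$. By the last relation, $g_{xy}$ is then constant along the curve too. The second relation now shows that each $g_{xy}M'_l$ is symmetric.

Let $\mathbf H$ be the restriction of $L_{\dot y}$ to the slice through $e$ on which only $\dot x$ and $\dot y$ vary. The two facts just proved say that $d(\mathbf H\cdot dM_l)=0$ for each $l$. The components of $dG_1$ form a row of $g$, so $dG_1\neq0$. Now (II) applies.

### Step 5. The system of class C

Add scalar variables $z_1,\dots,z_\Lambda$. For $t>0$ consider
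$$\ddot x=0,\qquad \ddot z_l=\frac{\dot z_l}{t},\qquad \ddot y=\sum_l\frac{\dot z_l}{t}\,M_l(\dot x). \tag{22}$$
Both $\dot x$ and $\dot z_l/t$ are first integrals. Put $Z_l=\partial_{z_l}+M_l\cdot\partial_y$.

The matrix $N$ kills the $y$-directions. It maps the $x$-directions to the $y$-directions by a matrix of first integrals. It maps $\partial_{z_l}$ to $-Z_l/(2t)$. Hence
$$\Phi\,\partial_x=\Phi\,\partial_y=0,\qquad \Phi Z_l=-\frac{3}{4t^2}\,Z_l ,$$
and (22) has class C everywhere.

*Solvable implies variational.* With $\mathbf H$ and $V_l$ as in Step 4, put
$$L=\mathbf H(\dot x)\cdot\dot y+\sum_l\Big(\frac{\dot z_l^2}{2t}-\dot z_lV_l(\dot x)\Big).$$
The momenta are
$$L_{\dot y}=\mathbf H,\qquad L_{\dot z_l}=\frac{\dot z_l}{t}-V_l,\qquad L_{\dot x}=(\mathbf H')^T\Big(\dot y-\sum_l\dot z_lM_l\Big).$$
They are constant along solutions of (22), and they determine $\dot x$, $\dot z$ and $\dot y$ smoothly, in that order. So $L$ is a Lagrangian for (22) with nondegenerate Hessian.

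*Variational implies solvable.* Let $L$ be any Lagrangian for (22), with nondegenerate Hessian $g$. By (2), the two eigenspaces of $\Phi$ are $g$-orthogonal. On the slice through $e$ where only $\dot x$ and $\dot y$ vary, this says that
$$dL_{\dot z_l}+M_l\cdot d\mathbf H=0,\qquad\text{where }\mathbf H=L_{\dot y}.$$
So each $\mathbf H\cdot dM_l$ is closed. Orthogonality also makes $g$ nondegenerate on $\ker\Phi$, so $dG_1\ne0$ on the slice. Now (II) applies.

The assertions of Theorem 2 about $n$ and the form of $F$ can be read off from (15)–(22). Every step preserves analyticity. ∎

**Remark 7.** Make the point transformation $t=e^\tau$, $(x,y,z)=e^\tau(X,Y,Z)$, which preserves variationality and the class. With primes denoting $d/d\tau$, it turns (22) into the autonomous system
$$X''=-X',\qquad Z_l''=Z_l,\qquad Y''=-Y'+\sum_l(Z_l+Z_l')\,M_l(X+X').$$
This system is polynomial when $f$ and the coefficients of $P$ are.

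## 4. Proof of Corollary 3

We treat complex equations as pairs of real ones. The following observation is used in (a) and (b).

Suppose that $Pu-f$ vanishes to order $d$ at $\pi(e)$ for some smooth $u$. The system built from $P$ and $\tilde f=Pu$ is variational. It has the same $d$-jet at $e$ as the system built from $P$ and $f$, because $F$ contains no derivative of $f$. So the latter system is variational to order $d$ at $e$.

**(a)** On $\mathbb R^3$ put $z=p^1+ip^2$ and $\mathcal L=\partial_{\bar z}-iz\,\partial_{p^3}$. Lewy [L] proved that there is a smooth $f$ for which $\mathcal Lu=f$ has no smooth solution on any open set.

The coefficient of $\partial_{p^1}$ in $\mathcal L$ is a nonzero constant, so the equation has a formal power series solution at every point. By Borel's lemma, $\mathcal Lu-f$ can be made to vanish to infinite order at any given point. Theorem 2 and the observation give the claim.

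To obtain $n=14$, put $\zeta=p^3+i|z|^2$. Then $\mathcal Lz=\mathcal L\zeta=0$, and $dz,d\bar z,d\zeta$ is a coframe. So $\mathcal Lu=f$ is locally solvable if and only if
$$f\,d\bar z+h_1\,dz+h_2\,d\zeta$$
is closed for some complex functions $h_1,h_2$. This is already a problem of type (17), with $k=3$ and $J=4$. Steps 3 and 4 give $n=2(k+J)=14$.

**(b)** We use a theorem of Koh [K], which builds on work of Mayr and Meyer [MM] and of Bayer and Stillman [BS]. For each $j$ there are $O(j)$ homogeneous polynomials $Q_i$, of degrees $d_i\le2$ in $O(j)$ variables, whose syzygy module has a minimal generator of degree $D\ge2^{2^{j-1}}$. Here a tuple $a=(a_i)$ has degree $\delta$ if each $a_i$ is homogeneous of degree $\delta-d_i$. It is a syzygy if $\sum a_iQ_i=0$.

Choose a linear functional $\chi$ on the tuples of degree $D$ with two properties. It vanishes on all multiples of syzygies of lower degree, and it is nonzero on some syzygy $a^*$ of degree $D$. By duality there are homogeneous polynomials $f_i$, of degrees $D-d_i$, such that
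$$\sum_ia_i(\partial)f_i=\chi(a)\qquad\text{for all tuples $a$ of degree }D.$$
Consider the system $Q_i(\partial)u=f_i$. It has no solution on any open set, since applying $a^*(\partial)$ would give $0=\chi(a^*)$.

Let $a$ be a syzygy of degree $\delta<D$. Then $\sum a_i(\partial)f_i$ is homogeneous of degree $D-\delta$. All its derivatives of order $D-\delta$ vanish, by the choice of $\chi$. So it is zero.

Hence, for any point $p_0$, the rule
$$\sum_ia_iQ_i\ \longmapsto\ \sum_i\big(a_i(\partial)f_i\big)(p_0),\qquad \deg a_i<D-d_i,$$
is a well-defined linear functional. Extend it to all polynomials $b$ of degree less than $D$, and represent it as $b\mapsto(b(\partial)u)(p_0)$ for a polynomial $u$. Then each $Q_i(\partial)u-f_i$ vanishes to order $D-3$ at $p_0$. Apply Theorem 2 and the observation.

Step 1 uses $O(j^2)$ unknowns. Steps 2 and 3 then give $J=O(j^3)$ and $\Lambda=O(j^4)$. So $n=O(j^4)$ in both classes.

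**(c)** By the Davis–Putnam–Robinson–Matiyasevich theorem [M], there is an integer polynomial $Q(a,\nu_1,\dots,\nu_k)$, $k\ge2$, with the following property. No algorithm decides, given $a\in\mathbb N$, whether $Q(a,\cdot)$ has a zero in $\mathbb N^k$. Following Denef and Lipshitz [DL], consider
$$(1-p^1)\cdots(1-p^k)\;Q(a,\,p^1\partial_1,\dots,p^k\partial_k)\,u=1 .$$
The Taylor coefficients at the origin of any smooth solution satisfy $Q(a,\nu)\,u_\nu=1$ for all $\nu\in\mathbb N^k$.

If $Q(a,\cdot)$ has a zero, there is therefore no smooth solution near the origin. If it has none, then $|Q(a,\nu)|\ge1$ for all $\nu$, and $\sum_\nu p^\nu/Q(a,\nu)$ is an analytic solution.

Theorem 2 turns this family effectively into polynomial systems with integer coefficients, whose dimension does not depend on $a$. Take $e$ to be the origin in class D. In class C take the point with $t=1$ and all other coordinates zero. The system is variational near $e$, smoothly or analytically, if and only if $Q(a,\cdot)$ has no zero in $\mathbb N^k$. ∎
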